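# A short proof of spectral convergence in the geometric quantization of toric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori and Yamashita proved that, in the large complex structure limit of a compact toric manifold, the $\bar\partial$-Laplacians on $L^k$ converge compactly to a sum of Neumann Ornstein–Uhlenbeck operators on cones, one for each Bohr–Sommerfeld point. We give a short elementary proof of the full theorem. Fourier series reduce the problem to finitely many scalar quadratic forms on the moment polytope, and their convergence follows from Rellich's theorem on a fixed Euclidean domain.

## 1. Statement and context

For a real symmetric matrix $M$, write $M[y]=\bar y^{\,T}My$. We denote the Euclidean gradient by $D$ and the Hessian of $v$ by $v''$.

### The toric data

The following description is standard; see [A] and [BFMN, §§2.1, 2.2, 3.1]. Let
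$$P=\{x\in\mathbb R^n:\ \ell_r(x)\ge 0,\ r=1,\dots,d\}$$
be a Delzant lattice polytope, where the affine functions $\ell_r$ have primitive integral gradients. Let $(X,\omega)$ be its toric manifold, $\mu:X\to P$ the moment map, and $(L,\nabla)$ the prequantum line bundle.

Over the interior $P^\circ$ there are action-angle coordinates $(x,\theta)\in P^\circ\times(\mathbb R/2\pi\mathbb Z)^n$, with $\omega=\sum dx_j\wedge d\theta_j$. There $L$ has a unit frame $\mathbf e$ with $\nabla\mathbf e=-i\,x\cdot d\theta\otimes\mathbf e$. The torus action lifts to $L$, fixing $\mathbf e$ and preserving $\nabla$. Near the boundary we use the usual vertex chart:

> **(V)** If $0$ is a vertex of $P$ and $\ell_j=x_j$ for $j\le n$, then $w_j=\sqrt{2x_j}\,e^{i\theta_j}$ are smooth coordinates on $\mu^{-1}\{\ell_r>0\text{ for all }r>n\}$, and $\mathbf e$ extends to a smooth frame there.

Let $v=\frac12\sum_r\ell_r\log\ell_r+\varphi$ be a symplectic potential. This means that $\varphi\in C^\infty(P)$, that $v''>0$ on $P^\circ$, and that $\det(v'')\prod_r\ell_r$ is smooth and positive on $P$. (The factor $\frac12$ is missing from the displayed definition in [HY2], but is used in the computations there and in [BFMN].) Let $\psi\in C^\infty(P)$ satisfy $\psi''>0$ on $P$. For $s>0$, the potential $v+s^{-1}\psi$ defines an $\omega$-compatible complex structure $J_s$ with Kähler metric
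$$g_s=G_s[dx]+G_s^{-1}[d\theta],\qquad G_s=v''+s^{-1}\psi''. \tag{1}$$

Fix an integer $k\ge1$. The volume of $g_s$ is $dx\,d\theta$, so $\mathcal H=L^2(X,L^k)$ does not depend on $s$. Let $\Delta_s=\bar\partial^*\bar\partial$ be the $\bar\partial$-Laplacian of $J_s$ on $\mathcal H$.

For $b\in k^{-1}\mathbb Z^n$ put $\mathbf e_b=(2\pi)^{-n/2}e^{ikb\cdot\theta}\mathbf e^{\otimes k}$. Then
$$\nabla\mathbf e_b=-ik\,(x-b)\cdot d\theta\otimes\mathbf e_b, \tag{2}$$
and this equation determines $\mathbf e_b$ up to a constant factor.

### The limit

The set of Bohr–Sommerfeld points is $B_k=P\cap k^{-1}\mathbb Z^n$. For $b\in B_k$ put
$$A_b=\psi''(b),\qquad C_b=\{t(x-b):t>0,\ x\in P^\circ\},\qquad \mathcal C_b=A_b^{1/2}C_b .$$
Let $N_b$ be the operator $\sum_j(-\partial_{\xi_j}^2+2k\xi_j\partial_{\xi_j})$ on $L^2(\mathcal C_b,e^{-k|\xi|^2}d\xi)$ with the Neumann condition. That is, $N_b$ is the self-adjoint operator of the form $\int_{\mathcal C_b}|Df|^2e^{-k|\xi|^2}d\xi$, defined on all $f$ such that $f$ and $Df$ lie in this weighted space. Set
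$$\mathcal H_\infty=\bigoplus_{b\in B_k}L^2(\mathcal C_b,e^{-k|\xi|^2}d\xi),\qquad \Delta_\infty=\bigoplus_{b\in B_k}\tfrac12N_b .$$

The Hilbert spaces are compared by the maps $\Phi_s:\mathcal H_\infty\to\mathcal H$,
$$\Phi_sf=\sum_{b\in B_k}(s^{-n}\det A_b)^{1/4}\,f_b(\xi_b)\,e^{-k|\xi_b|^2/2}\,\mathbf e_b,\qquad \xi_b=s^{-1/2}A_b^{1/2}(x-b). \tag{3}$$
This is the identification used in [HY2]; see Section 5. The summands are orthogonal, so a change of variables gives $\|\Phi_sf\|\le\|f\|$, and $\|\Phi_sf\|\to\|f\|$ as $s\to0$.

Since the $\Phi_s$ are contractions, the definitions of Kuwae and Shioya [KS] read as follows.

- $\sigma_s\to f$ *strongly* if $\|\sigma_s-\Phi_sf\|\to0$.
- $\sigma_s\to f$ *weakly* if $\langle\sigma_s,\tau_s\rangle\to\langle f,g\rangle$ whenever $\tau_s\to g$ strongly.
- Call a bounded interval $I=(\alpha,\beta]$ *admissible* if $\alpha,\beta$ are not eigenvalues of $\Delta_\infty$. Then $(\mathcal H,\Delta_s)\to(\mathcal H_\infty,\Delta_\infty)$ *compactly* if, for every admissible $I$, weak convergence $\sigma_s\to f$ implies strong convergence $1_I(\Delta_s)\sigma_s\to1_I(\Delta_\infty)f$.

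**Theorem.** *As $s\to0$, $(\mathcal H,\Delta_s)$ converges compactly to $(\mathcal H_\infty,\Delta_\infty)$. Moreover, for every admissible $I$,*
$$\big\|1_I(\Delta_s)-\Phi_s\,1_I(\Delta_\infty)\,\Phi_s^*\big\|\to0. \tag{4}$$

### Earlier work

Baier, Florentino, Mourão and Nunes [BFMN] showed that the normalized holomorphic monomial sections converge to distributions on the Bohr–Sommerfeld fibres. Hattori and Yamashita proved compact spectral convergence for nonsingular Lagrangian fibrations in [HY1]. The compact convergence above is the main theorem of their paper [HY2]. Hattori [H] later treated K3 surfaces in the same framework.

The proof in [HY2] is the only one I know of in the toric case. It first finds the equivariant measured Gromov–Hausdorff limits of the unit circle bundle of $L$. The Ricci curvature has no uniform lower bound in general, so it is computed and bounded for model metrics away from the faces of codimension two. Those faces are removed by a capacity argument, and convergence theorems under lower Ricci bounds are then applied. Compactness needs a localization estimate and a second family of metrics. Discreteness of the limit spectrum is obtained from the theory of RCD spaces.

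### What is new

The contribution of this paper is the proof. It uses no Ricci curvature, Gromov–Hausdorff convergence, capacity or RCD theory, and it relies on no result of [HY1], [HY2] or [KS]. Besides the toric data and basic Hilbert space theory, it uses two textbook facts:

- **Bochner–Kodaira identity.** On sections of a line bundle of curvature $-ik\omega$ over a Kähler manifold of complex dimension $n$, one has $\nabla^*\nabla=2\bar\partial^*\bar\partial+nk$.
- **Rellich's theorem.** The inclusion $H^1(\Omega)\subset L^2(\Omega)$ is compact for every bounded convex open set $\Omega\subset\mathbb R^N$.

There are two main points. First, the operator splits exactly over the torus weights, and each Bohr–Sommerfeld point corresponds to one weight, so no spatial localization is needed. Second, after rescaling, the energy dominates the Euclidean Dirichlet integral in a dilated vertex chart. This gives compactness at faces of every codimension at once.

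Several ingredients have precedents. Weight decompositions of toric Laplacians appear in [A] and [DGS]. Rescaling at the bottom of a potential well is the harmonic approximation of [W] and [S]. The scale $\sqrt s$, and the fibrewise estimate behind (6), occur in [HY1] and [HY2]. Inequality (10) is a relative of the metric comparison in [HY2, §7], where the comparison metric still depends on $s$ and is used through its Ricci curvature.

## 2. Reduction to scalar forms

### Weight spaces

Put $K_s=2\Delta_s+nk$, so that $K_s\ge nk$. By the Bochner–Kodaira identity, $K_s$ is the operator of the form $\|\nabla\sigma\|^2$ on $H^1(X,L^k)$.

Fourier series in $\theta$ give the orthogonal decomposition
$$\mathcal H=\bigoplus_{b\in k^{-1}\mathbb Z^n}W_b,\qquad W_b=\{a(x)\,\mathbf e_b:\ a\in L^2(P)\}.$$
The $W_b$ are the weight spaces of the torus action, which preserves $g_s$ and $\nabla$. Hence $K_s$ and its form split over this sum. By (1) and (2), for $a\,\mathbf e_b\in H^1(X,L^k)$,
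$$\|\nabla(a\,\mathbf e_b)\|^2=\int_{P^\circ}\Big(G_s^{-1}[Da]+k^2G_s[x-b]\,|a|^2\Big)dx. \tag{5}$$

Choose $c>0$ with $\psi''\ge c$ on $P$. Since $v''>0$, we have $G_s\ge c/s$. Let $\delta>0$ be the distance from $P$ to $k^{-1}\mathbb Z^n\setminus P$. Then (5) gives
$$K_s\ge ck^2\delta^2/s\quad\text{on }W_b,\text{ for every }b\notin B_k. \tag{6}$$
So only the finitely many weights $b\in B_k$ matter. Until the end of Section 3, fix one of them and write $A=A_b$ and $C=C_b$.

### Rescaling

Put $z=(x-b)/\sqrt s$. This variable ranges over $P_s=(P^\circ-b)/\sqrt s$, and these sets increase to $C$ as $s\downarrow0$. Identify $L^2(P_s)$ with $W_b$ by the unitary map $u\mapsto s^{-n/4}u(z)\,\mathbf e_b$. Let $V_s\subset L^2(P_s)$ correspond to $W_b\cap H^1(X,L^k)$. On $V_s$ the form (5) becomes
$$q_s(u)=\int_{P_s}\Big(M_s^{-1}[Du]+k^2M_s[z]\,|u|^2\Big)dz,\qquad M_s(z)=sG_s(b+\sqrt s\,z)\ge c. \tag{7}$$

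Regard $L^2(P_s)$ as a subspace of $L^2(C)$, extending functions by zero. Let $R_s$ be the operator on $L^2(C)$ that equals $K_s^{-1}$ on this subspace and $0$ on its orthogonal complement. Then $\|R_s\|\le1/(nk)$, and
$$R_sh\in V_s,\qquad q_s(R_sh,\eta)=\langle h,\eta\rangle\quad\text{for all }h\in L^2(C),\ \eta\in V_s. \tag{8}$$

### The limit form

Replacing $M_s$ by $A$ gives the closed form
$$q(u)=\int_C\Big(A^{-1}[Du]+k^2A[z]\,|u|^2\Big)dz\quad\text{on}\quad V=\{u\in H^1(C):|z|u\in L^2(C)\}.$$
Let $\mathcal T$ be the space of restrictions to $C$ of functions in $C_c^\infty(\mathbb R^n)$. It is dense in $V$: cut off at infinity, replace $u(z)$ by $u(z+\varepsilon z_0)$ with $z_0\in C$, and mollify. For the same reason, the corresponding space on $\mathcal C_b$ is a core for the form of $N_b$.

Identify $L^2(\mathcal C_b,e^{-k|\xi|^2}d\xi)$ with $L^2(C)$ by the unitary map
$$f\mapsto u(z)=(\det A)^{1/4}e^{-kA[z]/2}f(A^{1/2}z).$$
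It matches the two cores. For $u\in\mathcal T$,
$$\int_{\mathcal C_b}|Df|^2e^{-k|\xi|^2}d\xi=\int_CA^{-1}[Du+ku\,Az]\,dz=q(u)+k\int_Cz\cdot D|u|^2\,dz=q(u)-nk\|u\|^2 .$$
The integration by parts has no boundary term, because the vector field $z$ is tangent to every facet of the cone.

Thus $q$ is the form of $N_b+nk$. Put $R=(N_b+nk)^{-1}$, acting on $L^2(C)$. The inclusion $V\subset L^2(C)$ is compact, by Rellich's theorem on $C\cap\{|z|<\rho\}$ and the bound $\int_{|z|\ge\rho}|u|^2\le\rho^{-2}\||z|u\|^2$. Hence $R$ is compact.

## 3. Convergence on one weight space

**Lemma.**

(a) *Each $\eta\in\mathcal T$ belongs to $V_s$ for all small $s$.*

(b) *Let $s\to0$ along a sequence, and let $u_s\in V_s$ with $q_s(u_s)$ bounded. Then, along a subsequence, $u_s$ converges in $L^2(C)$ to some $u\in V$, and $q_s(u_s,\eta)\to q(u,\eta)$ for every $\eta\in\mathcal T$.*

*Proof.* **Step 1: local coordinates.** Equation (2) and the assertions are invariant under integral affine changes of $x$, with the dual change of $\theta$. By the Delzant condition we may therefore assume that we are in the situation of (V), and that the $\ell_r$ vanishing at $b$ are exactly $x_1,\dots,x_m$, where $0\le m\le n$. Then $C=(0,\infty)^m\times\mathbb R^{n-m}$.

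The set $U=\{x\in P:\ell_r(x)>0\text{ for all }r>m\}$ is a neighbourhood of $b$ in $P$. By (V), the functions
$$w_1,\dots,w_m,\qquad x_j,\ \theta_j\quad(j>m)$$
are smooth coordinates on $\mu^{-1}(U)$. Since $b_1=\dots=b_m=0$, the frame $\mathbf e_b$ is smooth there.

For $\eta\in\mathcal T$ and small $s$, the function $\eta$ vanishes on $C\setminus P_s$, and $\eta((\mu-b)/\sqrt s)$ is a smooth function on $X$ supported in $\mu^{-1}(U)$. Its product with $\mathbf e_b$ is a smooth section. This proves (a).

Now fix $\rho>0$ and let $Q=(0,\rho)^m\times(-\rho,\rho)^{n-m}$. For small $s$ we have $b+\sqrt s\,\overline Q\subset U$ and $Q\subset P_s$. The function $v-\frac12\sum_{j\le m}x_j\log x_j$ is smooth near $b$. Hence, with an error uniform on $Q$,
$$M_s(z)=A+\sqrt s\,\operatorname{diag}\Big(\frac1{2z_1},\dots,\frac1{2z_m},0,\dots,0\Big)+O(\sqrt s). \tag{9}$$
Put $Z=\operatorname{diag}(2z_1,\dots,2z_m,1,\dots,1)$. Since $Z$ is bounded on $Q$, (9) gives $M_s\le\Lambda Z^{-1}$ on $Q$ for small $s$, with $\Lambda$ independent of $s$. Inverting,
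$$Z\le\Lambda M_s^{-1}\quad\text{on }Q. \tag{10}$$

**Step 2: compactness.** We have $nk\|u_s\|^2\le q_s(u_s)$, and (7) gives $ck^2\||z|u_s\|^2\le q_s(u_s)$. So $u_s$ is bounded in $L^2(C)$, and $\int_{C\setminus Q}|u_s|^2=O(\rho^{-2})$ uniformly in $s$. It therefore suffices to prove that $(u_s)$ is precompact in $L^2(Q)$ for each $\rho$.

On the bounded convex domain
$$\Omega=\{\zeta\in\mathbb C^m:|\zeta_j|^2<2\rho\text{ for all }j\}\times(-\rho,\rho)^{n-m},$$
which does not depend on $s$, define
$$\tilde u_s(\zeta,z_{m+1},\dots,z_n)=u_s\big(\tfrac12|\zeta_1|^2,\dots,\tfrac12|\zeta_m|^2,z_{m+1},\dots,z_n\big).$$
Up to a constant, $\tilde u_s$ is the coefficient of an $H^1$ section in the smooth frame $\mathbf e_b$. It is written in the smooth coordinates $\zeta_j=s^{-1/4}w_j$ for $j\le m$ and $z_j,\theta_j$ for $j>m$, and it does not depend on these last angles. Hence $\tilde u_s\in H^1(\Omega)$.

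Polar coordinates and (10) give
$$\int_\Omega|\tilde u_s|^2=(2\pi)^m\int_Q|u_s|^2,\qquad \int_\Omega|D\tilde u_s|^2=(2\pi)^m\int_QZ[Du_s]\le(2\pi)^m\Lambda\,q_s(u_s).$$
By Rellich's theorem $(\tilde u_s)$ is precompact in $L^2(\Omega)$, so $(u_s)$ is precompact in $L^2(Q)$.

Pass to a subsequence with $u_s\to u$ in $L^2(C)$. By Fatou's lemma, $|z|u\in L^2(C)$.

**Step 3: passage to the limit.** Let $Y_s=M_s^{-1/2}Du_s$ on $P_s$, extended by zero to $C$. By (7) these fields are bounded in $L^2$, so we may assume $Y_s\rightharpoonup Y$ weakly. By (9), $M_s\to A$ uniformly on compact subsets of the open cone $C$. On such subsets $Du_s=M_s^{1/2}Y_s\rightharpoonup A^{1/2}Y$. Thus $Du=A^{1/2}Y\in L^2(C)$, and $u\in V$.

Let $\eta\in\mathcal T$. Since $M_s\ge c$, dominated convergence gives $M_s^{-1/2}D\eta\to A^{-1/2}D\eta$ in $L^2(C)$. The diagonal term of (9) contributes only $\frac{\sqrt s}2\sum_{j\le m}z_j$ to $M_s[z]$. Hence $M_s[z]\to A[z]$ uniformly on each $Q$, and $M_s[z]\eta\to A[z]\eta$ in $L^2(C)$. Therefore
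$$q_s(u_s,\eta)=\langle Y_s,M_s^{-1/2}D\eta\rangle+k^2\langle u_s,M_s[z]\eta\rangle\ \longrightarrow\ \langle Y,A^{-1/2}D\eta\rangle+k^2\langle u,A[z]\eta\rangle=q(u,\eta).\qquad\square$$

**Proposition.** *$\|R_s-R\|\to0$ as $s\to0$.*

*Proof.* Suppose not. Then there are $\varepsilon>0$, a sequence $s\to0$, and unit vectors $h_s$ with $\|R_sh_s-Rh_s\|\ge\varepsilon$. We may assume $h_s\rightharpoonup h$ weakly.

Put $u_s=R_sh_s$. By (8), $q_s(u_s)=\langle h_s,u_s\rangle\le1/(nk)$. By the Lemma and (8), along a subsequence $u_s\to u\in V$ and
$$q(u,\eta)=\lim q_s(u_s,\eta)=\lim\langle h_s,\eta\rangle=\langle h,\eta\rangle\qquad(\eta\in\mathcal T).$$
Since $\mathcal T$ is dense in $V$, this says $u=Rh$. So $R_sh_s\to Rh$. But $R$ is compact, so also $Rh_s\to Rh$. This is a contradiction. $\square$

## 4. Proof of the Theorem

Identify $\mathcal H_\infty$ with $\bigoplus_{b\in B_k}L^2(C_b)$ as in Section 2. On the summand $b$, the map $\Phi_s$ of (3) is then restriction to $P_s$, followed by our unitary identification $L^2(P_s)\cong W_b$. From now on, let $R_s$ and $R$ denote the direct sums over $B_k$ of the operators above. Then $R=(2\Delta_\infty+nk)^{-1}$ is compact, and $\|R_s-R\|\to0$.

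Let $I$ be admissible. Define
$$F(t)=1_I\big(\tfrac12(t^{-1}-nk)\big)\quad(t>0),\qquad F(t)=0\quad(t\le0).$$
Since $I$ is bounded, $F$ vanishes near $0$. Since $I$ is admissible and $R$ is compact, $F$ is locally constant near the whole spectrum of $R$. So $F(R)=1_I(\Delta_\infty)$ has finite rank, and the contour integral formula for spectral projections gives
$$\|F(R_s)-F(R)\|\to0. \tag{11}$$

By (6), for small $s$ the projection $1_I(\Delta_s)$ vanishes on all $W_b$ with $b\notin B_k$. On the remaining weight spaces it equals $F(K_s^{-1})$. Thus
$$1_I(\Delta_s)=\Phi_sF(R_s)\Phi_s^*. \tag{12}$$
Since $\|\Phi_s\|\le1$, (11) and (12) prove (4).

Finally, let $\sigma_s\to f$ weakly. Testing against $\tau_s=\Phi_sg$ shows that $\Phi_s^*\sigma_s\rightharpoonup f$ in $\mathcal H_\infty$. In particular, these vectors are bounded along any sequence $s\to0$. By (11) and the compactness of $F(R)$, we get $F(R_s)\Phi_s^*\sigma_s\to F(R)f$ in norm. By (12),
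$$\big\|1_I(\Delta_s)\sigma_s-\Phi_s1_I(\Delta_\infty)f\big\|\le\big\|F(R_s)\Phi_s^*\sigma_s-F(R)f\big\|\to0 .$$
This is compact convergence. $\blacksquare$

## 5. Comparison with the statements in [HY2]

This section is not used in the proof. It checks that the Theorem is the statement of [HY2], and recovers the corollary drawn there.

**The identification of Hilbert spaces.** In [HY2], sections of $L^k$ are regarded as equivariant functions on the unit circle bundle of $L$. Near $\mu^{-1}(b)$, on a finite cover, $L$ is trivialized by a unit frame $E$ with $\nabla E=-i(x-b)\cdot d\theta\otimes E$. Let $t$ be the resulting fibre angle. A compactly supported $f_b$ is sent to the pullback of $f_b(\xi)e^{-k|\xi|^2/2}e^{-ikt}$ under $(x,\theta,t)\mapsto(\xi_b,t)$. This is the section $f_b(\xi_b)e^{-k|\xi_b|^2/2}E^{\otimes k}$.

Since $E^{\otimes k}$ satisfies (2), it is a constant multiple of $\mathbf e_b$. After normalizing the measures and the phase of $E$, the map of [HY2] therefore agrees with (3) for small $s$.

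**The circle bundle formulation.** The main theorem is restated in [HY2] for the Laplacian of the circle bundle, which acts on these equivariant functions as $K_s+k^2$. Let $l$ be the least positive integer with $lb\in\mathbb Z^n$. The limit space at $b$ is $\overline{\mathcal C_b}\times S^1$, with metric $|d\xi|^2+l^{-2}(1+|\xi|^2)^{-1}d\tau^2$, where $\tau=lt$, and with measure proportional to $d\xi\,d\tau$.

The equivariant functions on this space are $u(\xi)e^{-ik\tau/l}$. Their energy density is $|Du|^2+k^2(1+|\xi|^2)|u|^2$, so in the variable $z$ their energy is $q+k^2\|\cdot\|^2$. The restatement is thus the Theorem after the change of spectral parameter $\lambda\mapsto2\lambda+nk+k^2$. The Gromov–Hausdorff convergence to these spaces is a separate result of [HY2], which we neither use nor reprove.

**Quantum Hilbert spaces.** The kernel of $\Delta_\infty$ consists of the functions that are constant on each cone, so it has dimension $\#B_k$. Take $I=(-1,\beta]$ with $\beta>0$ smaller than the first positive eigenvalue of $\Delta_\infty$. By (11) and (12), $1_I(\Delta_s)$ has rank $\#B_k$ for small $s$. Its range contains $H^0(X_{J_s},L^k)$, whose dimension is $\#(kP\cap\mathbb Z^n)=\#B_k$ by the classical lattice point count. So $1_I(\Delta_s)$ is the orthogonal projection onto the holomorphic sections. These projections therefore converge compactly to the projection onto $\ker\Delta_\infty$, which is the final theorem of [HY2].

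## References

[A] M. Abreu, *Kähler geometry of toric manifolds in symplectic coordinates*, Fields Inst. Commun. 35 (2003), 1–24. arXiv:math/0004122.

[BFMN] T. Baier, C. Florentino, J. M. Mourão, J. P. Nunes, *Toric Kähler metrics seen from infinity, quantization and compact tropical amoebas*, J. Differential Geom. 89 (2011), 411–454. arXiv:0806.0606.

[DGS] E. B. Dryden, V. Guillemin, R. Sena-Dias, *Semi-classical weights and equivariant spectral theory*. arXiv:1401.8285.

[H] K. Hattori, *Spectral convergence in geometric quantization on K3 surfaces*. arXiv:2011.11833.

[HY1] K. Hattori, M. Yamashita, *Spectral convergence in geometric quantization — the case of non-singular Lagrangian fibrations*. arXiv:1912.07994.

[HY2] K. Hattori, M. Yamashita, *Spectral convergence in geometric quantization — the case of toric symplectic manifolds*. arXiv:2002.12495.

[KS] K. Kuwae, T. Shioya, *Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry*, Comm. Anal. Geom. 11 (2003), 599–673.

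[S] B. Simon, *Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions*, Ann. Inst. H. Poincaré Sect. A 38 (1983), 295–308.

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.
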